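\documentclass[]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,paralist}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\aff}{aff}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\inter}{int}
\DeclareMathOperator{\Co}{Co}
\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PC}{\mathscr{P}}
\newcommand{\BS}{\mathscr{B}}

\title{Arbitrary Finite Lattices as Lattices of Polyhedral Cones and of Bounded Convex Sets}
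\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We answer a question raised by F. Wehrung and M. V. Semenova in 2004 by showing that every finite lattice embeds into the lattice of convex subsets of a finite-dimensional space. The sets can be taken to be polyhedral cones, or else to be bounded and semilinear. For cones, a lattice with $n$ elements needs dimension at most $n^{3}/2$. A finite version of the Dimension Lemma of L. Allgaier and H. Weisshaupt shows that dimension $n/5-3$ may be necessary, even for arbitrary convex sets. As an application we determine the sections and the projections of homomorphisms from finite lattices to lattices of polyhedral cones.\\ \\
MSC2020 52A20, 06B15
\end{abstract}

\section{Introduction}

Representations of abstract lattices by convex sets have been studied in \cite{AGT}, \cite{WS}, \cite{Ad} and \cite{Be}. Wehrung and Semenova \cite{WS} proved that every lattice embeds into the lattice of convex subsets of some vector space, a counterpart of Whitman's theorem \cite{Wh} on partition lattices. Their space is finite-dimensional if the lattice is finite and lower bounded, i.e.\ if its join-dependency relation has no cycle. A second proof for this case is due to Adaricheva \cite{Ad}. Bergman \cite{Be} embedded every finite lattice into the lattice of traces of convex sets on a suitable set $X\subseteq\R^{d}$, and finite convex geometries were represented by traces on finite sets in \cite{KNO}. In the opposite direction, Huhn \cite{Hu} and Bergman \cite{Be} derived from the theorems of Carath\'eodory and Helly identities that hold for the convex subsets of a space of given dimension.

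These results do not represent a general finite lattice by convex sets in finite dimension. When only traces on $X$ are considered, the convex hulls are free to overlap outside $X$. The construction of \cite{WS} unfolds the lattice into a tree, which is infinite as soon as there is a cycle. Linear subspaces yield only modular lattices, and compact convex sets only join-semidistributive ones \cite{Be}. This leaves the following question, whose analogue for partitions is answered by the theorem of Pudl\'ak and T\r{u}ma \cite{PT}:
\begin{enumerate}
\item[] Does every finite lattice embed into the lattice of convex subsets of a finite-dimensional space?
\end{enumerate}
Among the open problems at the end of \cite{WS} it appears in a stronger form, in which the sets are to be bounded subsets of $\Q^{d}$ given by finitely many linear inequalities, strict ones being allowed. We know of no earlier answer to either form.

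Our main result, Theorem \ref{main}, answers the displayed question affirmatively, with polyhedral cones in a space of polynomial dimension. The stronger form needs a word of care, because the bounded solution sets of finite systems of strict and non-strict inequalities are not closed under convex hulls of unions. Theorem \ref{main} shows that the lattices of convex sets which they generate contain every finite lattice. If each set is required to be the solution set of a single system, the answer is negative, and Appendix \ref{appendix} gives a counterexample with six elements.

The approach to the lower bounds comes from the study of dimension-raising homomorphisms by Allgaier and Weisshaupt \cite{AW}. Their Dimension Lemma develops an argument of Gruber \cite{Gr}: convex sets that pairwise meet in $D$ and stay in $\aff(D)$ occupy disjoint open regions, so among uncountably many of them almost all must leave $\aff(D)$. Repeating this along a chain drives the dimension up step by step. They also observe that homomorphisms carry Radon partitions to affine dependences. We show in Lemma \ref{dimlemma} that, for sets with a common join, three can do the work of uncountably many. This gives our lower bounds. It also shows what an embedding has to look like, since the images of certain elements $m$ are forced into hyperplanes which the images of all complements of $m$ must leave. Our embeddings show a similar pattern. For each element $m$ we raise the dimension by a group of coordinates that vanish on the image of $m$, and we tie the groups together by Radon partitions. The existence proofs do not depend logically on the results of \cite{AW}. The normal form that we use for the new coordinates is a one-step version of the contractions in \cite{WS}. The new ingredient is a system of inequalities that allows the same finitely many coordinates to be used again and again, in place of an infinite tree.

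Throughout, $\F$ is $\Q$ or $\R$, and vector spaces are finite-dimensional over $\F$, with origin $o$. We write $\F_{+}$ for the non-negative elements of $\F$, and $\Vert\cdot\Vert$ for the $\ell^{1}$-norm on a coordinate space. The convex subsets of a space $V$ form a lattice $\Co(V)$ with
\[
A\wedge B=A\cap B\quad\hbox{and}\quad A\vee B=\conv(A\cup B).
\]
The least and greatest elements of a finite lattice are $0$ and $1$. Homomorphisms preserve binary meets and joins, and an embedding is an injective homomorphism.

\begin{remark}
Section \ref{prelim} collects standard facts and Section \ref{dimension} contains the dimension arguments. Section \ref{sec-main} gives a criterion for homomorphisms, followed by the main theorem. Its two existence statements rest on Lemma \ref{conelemma} and Lemma \ref{boundedlemma}, which are proved in Sections \ref{sec-cones} and \ref{sec-bounded} by verifying the criterion. Section \ref{applications} draws consequences.
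\end{remark}

\section{Preliminaries}\label{prelim}

\begin{notation}
A \emph{cone} is a set that contains $o$ and is closed under addition and under multiplication by $\F_{+}$. The join of two cones $A,B$ in $\Co(V)$ is $A+B$. A cone is \emph{polyhedral} if it is defined by finitely many non-strict linear inequalities. We denote the set of polyhedral cones in $V$ by $\PC(V)$.
\end{notation}

\begin{notation}
A \emph{cell} is the solution set of a finite system of inequalities $f\geq0$ or $f>0$ with affine functions $f$. A set is \emph{semilinear} if it is a finite union of cells. We denote the set of bounded semilinear convex subsets of $V$ by $\BS(V)$.
\end{notation}

\begin{remark}\label{standard}
We use the following facts, for which see \cite{Sch}. A cone is polyhedral iff it is finitely generated, so $\PC(V)$ is a sublattice of $\Co(V)$ and linear images of polyhedral cones are polyhedral. Passing to the dual cone $A^{*}$ is a lattice anti-isomorphism from $\PC(V)$ onto $\PC(V^{*})$. If $U\subseteq V$ is a subspace and $A\in\PC(V)$, then restriction of functionals maps $A^{*}$ onto $(A\cap U)^{*}\subseteq U^{*}$. Semilinear sets are closed under Boolean operations and, by Fourier--Motzkin elimination, under linear images.
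\end{remark}

\begin{proposition}
$\BS(V)$ is the sublattice of $\Co(V)$ generated by the bounded cells.
\end{proposition}

\begin{proof}
If $A$ is semilinear, then so is $\{(x,t)\mid t>0,\ x\in tA\}$. For $A,B\in\BS(V)$ the set
\[
A\vee B=A\cup B\cup\{x+y\mid x\in tA,\ y\in(1-t)B,\ 0<t<1\}
\]
is therefore semilinear. Hence $\BS(V)$ is a sublattice, and each of its members is the join of the cells of which it is the union.
\end{proof}

\begin{proposition}[cf.\ \cite{Ad}]\label{restriction}
Let $G\subseteq\R^{d}$ be a closed half-space with boundary $H$. Then $A\mapsto A\cap H$ is a homomorphism from the lattice of convex subsets of $G$ to the lattice of convex subsets of $H$.
\end{proposition}

\begin{proof}
A convex combination of points of $G$ with positive coefficients lies in $H$ only if all these points do.
\end{proof}

\section{Dimension arguments}\label{dimension}

In this section $\F=\R$, and $\dim\emptyset=-1$.

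\begin{lemma}[Finite Dimension Lemma]\label{dimlemma}
Let $A,B,C,Z\in\Co(\R^{d})$ fulfil
\[
A\cap B=A\cap C=Z\quad\hbox{and}\quad A\subseteq B\vee C.
\]
If $\dim Z=d$, then $A\subseteq\cl Z$.
\end{lemma}

\begin{proof}
Suppose not. The sets $A,B,C$ have interior points, so their interiors are dense in them. In particular there is a point of $\inter A$ outside $\cl Z$. The segment joining it to an interior point of $Z$ lies in $\inter A$ and contains a boundary point $x$ of $Z$. Let $G\supseteq Z$ be a closed half-space with $x$ on its boundary.

Let $b\in\inter B$, $b\neq x$. Since $x\in\cl B$, the half-open segment $(x,b]$ lies in $B$. Its points near $x$ lie in $A$, hence in $Z$ and in $G$. Thus $b\in G$, and we obtain $B\subseteq G$. Likewise $C\subseteq G$. Therefore $A\subseteq G$, contradicting $x\in\inter A$.
\end{proof}

\begin{definition}
We call an element $m$ of a finite lattice \emph{branching} if
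\begin{enumerate}[(a)]
\item there are $a_{1},a_{2},a_{3}$ with $a_{i}\wedge a_{j}=m$ and $a_{i}\vee a_{j}=1$ for $i\neq j$, and
\item there are $x,y$ with $m\wedge x=m\wedge y=0$ and $x\vee y=1$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{branching}
Let $L$ be a finite lattice and let $\Phi:L\to\Co(\R^{d})$ be a non-constant homomorphism with $d$ as small as possible. If $m$ is branching, then $\dim\Phi(m)<\dim\Phi(1)=d$, and
\begin{equation}\label{leave}
p\vee m=1\quad\Longrightarrow\quad\Phi(p)\nsubseteq\aff\Phi(m).
\end{equation}
The same holds if only homomorphisms with bounded values are considered.
\end{proposition}

\begin{proof}
By minimality $\dim\Phi(1)=d$. If $\Phi(m)=\Phi(1)$, then (b) gives $\Phi(x)=\Phi(y)=\Phi(0)$ and thus $\Phi(1)=\Phi(0)$, which is excluded. Hence there is a point $z\in\Phi(1)\setminus\Phi(m)$.

Suppose that $\dim\Phi(m)=d$. By (a) and Lemma \ref{dimlemma} the sets $\Phi(a_{i})$, and hence $\Phi(1)$, lie in $\cl\Phi(m)$. Thus $\inter\Phi(1)\subseteq\Phi(m)$, and $z$ is a boundary point of $\Phi(1)$. Let $H$ be a hyperplane supporting $\Phi(1)$ at $z$. By Proposition \ref{restriction} the map $a\mapsto\Phi(a)\cap H$ is a homomorphism. It separates $m$ from $1$, contrary to the minimality of $d$.

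Finally, if $p\vee m=1$ and $\Phi(p)\subseteq\aff\Phi(m)$, then $\Phi(1)\subseteq\aff\Phi(m)$, which we have just excluded.
\end{proof}

\begin{corollary}\label{lower}
For every $n\geq1$ there is a lattice with $n$ elements that does not embed into $\Co(\R^{d})$ for any $d<n/5-3$.
\end{corollary}

\begin{proof}
We may suppose $n>15$. Let $h=\lfloor(n-4)/5\rfloor$. We build a tree with root $0$, starting from a chain $0=c_{0}<c_{1}<\dots<c_{h}$. For $0\leq j<h$ we give $c_{j}$ a further upper cover $m_{j}$, and we give $m_{j}$ three upper covers. We also attach $n-5h-2\geq2$ leaves to the root. Adding a greatest element yields a lattice with $n$ elements in which any two incomparable elements have join $1$. Each $m_{j}$ is branching, with two of the leaves at the root as $x$ and $y$.

Suppose that this lattice embeds into $\Co(\R^{d})$, and take a non-constant homomorphism $\Phi$ of least dimension $d'\leq d$. Since $c_{j}\leq m_{j}$ and $c_{j+1}\vee m_{j}=1$, (\ref{leave}) gives $\dim\Phi(c_{j+1})>\dim\Phi(c_{j})$. Hence $d'\geq h-1>n/5-3$.
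\end{proof}

\begin{remark}\label{bounded-differs}
Let $M_{k}$ consist of $0$, $1$ and $k\geq3$ pairwise incomparable elements. It embeds into $\PC(\R^{2})$ by lines, but an embedding by bounded convex subsets of $\R^{d}$ requires $k\leq d+2$. Indeed, let $\Phi$ be a non-constant homomorphism with bounded values and least $d$. Choose $d+1$ affinely independent extreme points of $\cl\Phi(1)$. Each lies in $\cl\Phi(a)$ for all atoms $a$ but at most one. If $k\geq d+3$, the images of two atoms therefore contain the interior of a common $d$-simplex. This contradicts Proposition \ref{branching} for $m=0$. So $\PC(\R^{2})$ does not embed into any $\BS(\R^{d})$, and bounded sets need a construction of their own.
\end{remark}

\section{The main Theorem}\label{sec-main}

Both constructions enlarge a given space in the same way. We describe this first. Let $L$ be a finite lattice.

\begin{notation}\label{blocks}
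Let $W$ be a coordinate space. Suppose we are given finitely many \emph{blocks} $\beta$, each equipped with an element $c_{\beta}\in L\setminus\{0\}$ and a vector $g_{\beta}\in W$. Let
\[
I_{\beta}:=\{(\beta,m)\mid m\in L,\ c_{\beta}\nleq m\}\quad\hbox{and}\quad I:=\bigcup_{\beta}I_{\beta}.
\]
Note that $(\beta,0)\in I_{\beta}$ and $(\beta,1)\notin I_{\beta}$. Let $\mathbf{1}_{\beta}\in\F^{I}$ be the indicator vector of $I_{\beta}$, and put
\[
r_{\beta}:=\bigl(-g_{\beta},\ \mathbf{1}_{\beta}/|I_{\beta}|\bigr)\in W\times\F^{I}.
\]
Let $V$ be the quotient of $W\times\F^{I}$ by the span of the $r_{\beta}$, with quotient map $\pi$. Thus each block introduces new points with barycentre $g_{\beta}$, i.e.\ one new Radon partition, and
\begin{equation}\label{dimV}
\dim V=\dim W+\sum_{\beta}(|I_{\beta}|-1).
\end{equation}
We call $(w,v)\in W\times\F^{I}$ \emph{reduced} if $\min_{i\in I_{\beta}}v_{i}=0$ for every $\beta$. Since the sets $I_{\beta}$ are disjoint, every point of $V$ has exactly one reduced representative. For $x=(w,v)$ the reduced representative of $\pi(x)$ is
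\begin{equation}\label{reduction}
x^{\circ}:=x-\sum_{\beta}t_{\beta}r_{\beta}\quad\hbox{with}\quad t_{\beta}:=|I_{\beta}|\min_{i\in I_{\beta}}v_{i}.
\end{equation}
Its first component is $w+\sum_{\beta}t_{\beta}g_{\beta}$. Since every $(w,o)$ is reduced, we may identify $W$ with the subspace $\pi(W\times\{o\})$ of $V$.
\end{notation}

\begin{proposition}\label{criterion}
Let $C(a)\subseteq W\times\F_{+}^{I}$, $a\in L$, be cones such that
\begin{enumerate}[(H1)]
\item $C(a\wedge b)=C(a)\cap C(b)$ for all $a,b\in L$,
\item $x\in C(a)$ implies $x^{\circ}\in C(a)$,
\item if $a,b$ are incomparable and $x\in C(a\vee b)$, then $\pi(x)=\pi(x_{a}+x_{b})$ for some $x_{a}\in C(a)$ and $x_{b}\in C(b)$.
\end{enumerate}
Then $\Phi(a):=\pi(C(a))$ defines a homomorphism $\Phi:L\to\Co(V)$ with
\[
\Phi(a)\cap W=\{w\mid(w,o)\in C(a)\}.
\]
Suppose in addition that
\begin{enumerate}
\item[(H4)] $\Vert g_{\beta}\Vert\leq1$ for all $\beta$, and for every $\eta>0$ the vectors in (H3) can be chosen with $\Vert x_{a}\Vert+\Vert x_{b}\Vert\leq\Vert x\Vert+\eta$.
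\end{enumerate}
Then $\Psi(a):=\pi(\{x\in C(a)\mid\Vert x\Vert<1\})$ defines a homomorphism $\Psi:L\to\Co(V)$ with bounded values, which is injective if $\Phi$ is.
\end{proposition}

\begin{proof}
By (H2) a point of $V$ lies in $\Phi(a)$ iff its reduced representative lies in $C(a)$. This gives the formula for $\Phi(a)\cap W$ and shows, by (H1), that $\Phi$ preserves meets. In particular $\Phi$ preserves order, so $\Phi(a)+\Phi(b)\subseteq\Phi(a\vee b)$. Equality is trivial for comparable $a,b$, and is (H3) otherwise.

Assume (H4). If $x=(w,v)$ with $v\geq0$, then all $t_{\beta}$ in (\ref{reduction}) are non-negative. Reduction lowers $\Vert v\Vert$ by $\sum t_{\beta}$ and raises $\Vert w\Vert$ by at most this amount, so $\Vert x^{\circ}\Vert\leq\Vert x\Vert$. Hence a point lies in the bounded convex set $\Psi(a)$ iff its reduced representative lies in $C(a)$ and has norm less than $1$. Thus $\Psi$ preserves meets and order.

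Let $a,b$ be incomparable and let $x\in C(a\vee b)$ with $\Vert x\Vert<1$. Choose $x_{a},x_{b}$ as in (H3) with $\Vert x_{a}\Vert+\Vert x_{b}\Vert<1$, and then $\lambda\in\F$ with $\Vert x_{a}\Vert<\lambda<1-\Vert x_{b}\Vert$. We obtain
\[
\pi(x)=\lambda\,\pi\Bigl(\frac{x_{a}}{\lambda}\Bigr)+(1-\lambda)\,\pi\Bigl(\frac{x_{b}}{1-\lambda}\Bigr)\in\Psi(a)\vee\Psi(b).
\]
So $\Psi$ preserves joins. The last assertion holds because $\Phi(a)$ is the cone generated by $\Psi(a)$.
\end{proof}

\begin{theorem}\label{main}
Let $\F$ be $\Q$ or $\R$ and let $n\geq1$.
\begin{enumerate}[(i)]
\item Every lattice with $n$ elements embeds into the lattice $\PC(\F^{d})$ of polyhedral cones, and thus into $\Co(\F^{d})$, for some $d\leq n^{3}/2$.
\item Every finite lattice embeds into the lattice $\BS(\F^{d})$ of bounded semilinear convex sets for some $d$.
\item Some lattice with $n$ elements does not embed into $\Co(\R^{d})$ for any $d<n/5-3$.
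\end{enumerate}
\end{theorem}

\begin{proof}
Part (iii) is Corollary \ref{lower} and part (ii) is Lemma \ref{boundedlemma} below. To prove (i), let $|L|=n\geq2$ and $W=\F^{L\setminus\{0\}}$. Let $G_{c}$ be the set of unit vectors indexed by the non-zero elements $x\leq c$, and let $P(c)$ be the cone that it generates. Then $P$ is injective and preserves meets. Lemma \ref{conelemma} below provides a homomorphism $\Phi:L\to\PC(V)$ with $\Phi(a)\cap W=P(a)$, and $\Phi$ is therefore injective. Since $|G_{c}|$ is the number of elements strictly below $c$, the sum $\sum_{c}|G_{c}|$ counts the unordered pairs of distinct comparable elements. The lemma thus gives
\[
\dim V\leq n-1+(n-2)\binom{n}{2}\leq\frac{n^{3}}{2}.\qedhere
\]
\end{proof}

\begin{remark}
We do not determine where the optimal dimension lies between the bounds in (i) and (iii), and we claim no polynomial bound in (ii).
\end{remark}

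\section{The case of polyhedral cones}\label{sec-cones}

\begin{lemma}\label{conelemma}
Let $L$ be a lattice with $n\geq2$ elements and $s$ unordered pairs of incomparable elements. Let $P:L\to\PC(W)$ preserve meets, and for $c\neq0$ let $G_{c}$ be a finite set generating the cone $P(c)$. Then there are a space $V\supseteq W$ and a homomorphism $\Phi:L\to\PC(V)$ such that $\Phi(a)\cap W=P(a)$ for all $a\in L$, and
\[
\dim V\leq\dim W+(n-2)\Bigl(s+\sum_{c\neq0}|G_{c}|\Bigr).
\]
\end{lemma}

\begin{proof}
We apply Notation \ref{blocks} with blocks of two kinds, and give every index $i\in I$ a \emph{label} $y_{i}\in L$.
\begin{itemize}
\item For $c\neq0$ and $g\in G_{c}$ there is a block $\beta=(c,g)$ with $c_{\beta}=c$ and $g_{\beta}=g$. All its indices have label $c$.
\item For incomparable $a,b$ there is a block $\beta=\{a,b\}$ with $c_{\beta}=a\vee b$ and $g_{\beta}=o$. As the label of $(\beta,m)$ we choose an element $y\in\{a,b\}$ with $y\nleq m$. This is possible since $a\vee b\nleq m$.
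\end{itemize}
The bound for $\dim V$ follows from (\ref{dimV}). In both cases $g_{\beta}\in P(c_{\beta})$. For $i=(\beta,m)$ we write $c_{i}=c_{\beta}$ and $m_{i}=m$, so that
\[
y_{i}\leq c_{i}\quad\hbox{and}\quad y_{i}\nleq m_{i}.
\]
Let $\delta=1/(|I|+1)$ and $S_{i}:=\{j\in I\mid m_{j}=m_{i},\ y_{i}\leq c_{j}\}$, and note that $i\in S_{i}$. Let $C(a)$ be the set of all $(w,v)\in P(a)\times\F_{+}^{I}$ such that
\begin{equation}\label{domination}
v_{i}\leq\delta\sum_{j\in S_{i}}v_{j}\qquad\hbox{for all }i\in I\hbox{ with }y_{i}\nleq a.
\end{equation}
This is a polyhedral cone, and $(w,o)\in C(a)$ iff $w\in P(a)$. It remains to verify (H1)--(H3) of Proposition \ref{criterion}.

\begin{enumerate}[(1)]
\item We have $y_{i}\nleq a\wedge b$ iff $y_{i}\nleq a$ or $y_{i}\nleq b$. Since $P$ preserves meets, (H1) follows.

\item We show that
\begin{equation}\label{vanish}
(w,v)\in C(a)\hbox{ and }a\leq m_{i}\quad\Longrightarrow\quad v_{i}=0.
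\end{equation}
Fix $m\geq a$ and let $\sigma$ be the sum of the $v_{i}$ with $m_{i}=m$. Each such $i$ has $y_{i}\nleq m$ and hence $y_{i}\nleq a$, so $v_{i}\leq\delta\sigma$ by (\ref{domination}). Summing gives $\sigma\leq\delta|I|\sigma$, and thus $\sigma=0$.

\item We prove (H2). Let $x=(w,v)\in C(a)$ and let $t_{\beta}$ be as in (\ref{reduction}). If $c_{\beta}\nleq a$, then $(\beta,a)\in I_{\beta}$, and $t_{\beta}=0$ by (\ref{vanish}). So reduction involves only blocks with $c_{\beta}\leq a$. For these $g_{\beta}\in P(a)$, so the first component stays in $P(a)$. If $y_{i}\nleq a$, then $c_{j}\nleq a$ for all $j\in S_{i}$. Hence no coordinate occurring in (\ref{domination}) is changed, and $x^{\circ}\in C(a)$.

\item We prove (H3). Let $a,b$ be incomparable, $c=a\vee b$ and $x=(w,v)\in C(c)$. Write $w=\sum_{g\in G_{c}}t_{g}g$ with $t_{g}\geq0$. Adding $\sum t_{g}r_{(c,g)}$ to $x$ turns $w$ into $o$ and increases only coordinates with label $c$. These occur only on the right-hand sides of the inequalities (\ref{domination}) for $c$. So we may suppose that $w=o$.

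Let $\beta=\{a,b\}$ and choose $T>0$ with $\delta T\geq\Vert v\Vert$. Split $\{m\mid c\nleq m\}$ into sets $E_{a}$ and $E_{b}$ according to the label of $(\beta,m)$. For $y\in\{a,b\}$ let $v^{y}$ agree with $v+T\mathbf{1}_{\beta}$ at the indices $i$ with $m_{i}\in E_{y}$ and vanish elsewhere. By (\ref{vanish}) we have $v^{a}+v^{b}=v+T\mathbf{1}_{\beta}$. Since $g_{\beta}=o$, this gives
\[
\pi(x)=\pi\bigl((o,v^{a})+(o,v^{b})\bigr).
\]
By symmetry it suffices to show that $(o,v^{a})\in C(a)$. Let $y_{i}\nleq a$. If $m_{i}\notin E_{a}$, then $v^{a}_{i}=0$ and the inequality for $i$ holds. Let $m_{i}\in E_{a}$. The index $(\beta,m_{i})$ has label $a$ and therefore differs from $i$. Hence $v^{a}_{i}=v_{i}$, while $v^{a}_{j}\geq v_{j}$ for all $j\in S_{i}$. If $y_{i}\nleq c$, the inequality for $i$ holds for $v$, and thus for $v^{a}$. If $y_{i}\leq c$, then $(\beta,m_{i})\in S_{i}$, so its right-hand side is at least $\delta T\geq v_{i}$.
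\end{enumerate}
The lemma follows from Proposition \ref{criterion}.
\end{proof}

\begin{remark}
In step (4) the newest decomposition receives a weight $T$ that outweighs the traces of all earlier ones. The magnitudes of the coordinates thus record the order in which the blocks were last used, and a block can be used any number of times. This was suggested by the latest appearance records of automata theory \cite{GH}.
\end{remark}

\section{The case of bounded sets}\label{sec-bounded}

A bounded set has no room for the large weight $T$. We therefore impose inequalities like (\ref{domination}) only on auxiliary vectors, which may be arbitrarily short. These vectors determine which of the remaining coordinates are allowed to be positive. Let $L$ be a lattice with $n$ elements.

\begin{notation}
Let $\delta=1/(n^{2}+1)$. For $m\in L$ let
\[
J_{m}:=\{(p,q)\in L\times L\mid p\leq q,\ p\nleq m\}.
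\]
For $a\in L$ let $N_{m}(a)$ be the polyhedral cone of all $u\in\F^{J_{m}}$ such that, for all $(p,q)\in J_{m}$,
\begin{align}
u(p,q)&\geq0&&\hbox{if }q\nleq a,\label{N1}\\
u(p,q)&\leq\delta\sum_{(p',q')\in J_{m},\ p\leq q'}u(p',q')&&\hbox{if }p\nleq a.\label{N2}
\end{align}
With $\Sigma(u)$ denoting the sum of the coordinates of $u\in\F^{J_{m}}$, let
\[
O_{m}:=\{u\mid2\Sigma(u)>\Vert u\Vert\}\quad\hbox{and}\quad\overline{O}_{m}:=\{u\mid2\Sigma(u)\geq\Vert u\Vert\}.
\]
The set $O_{m}$ is open, does not contain $o$, and contains every non-zero $u\geq0$. Further $\overline{O}_{m}$ is a polyhedral cone and $O_{m}+\overline{O}_{m}\subseteq O_{m}$.
\end{notation}

\begin{proposition}\label{control}
For $m,a,b,c,y\in L$ the following hold.
\begin{enumerate}[(i)]
\item $N_{m}(a\wedge b)=N_{m}(a)\cap N_{m}(b)$.
\item If $a\leq m$, then $N_{m}(a)=\{o\}$.
\item If $u\in N_{m}(c)$, $y\leq c$ and $y\nleq m$, then there is $f\in N_{m}(y)\cap O_{m}$ such that $u-\varepsilon f\in N_{m}(c)$ for $0\leq\varepsilon\leq1$.
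\end{enumerate}
\end{proposition}

\begin{proof}
The conditions for $a\wedge b$ are those for $a$ together with those for $b$, which gives (i). If $a\leq m$, then (\ref{N1}) and (\ref{N2}) apply to every index. Hence $u\geq0$ and $\Sigma(u)\leq\delta n^{2}\Sigma(u)$, which gives (ii).

To prove (iii), call an index $(p,q)$ \emph{outer} if $q\nleq c$. The conditions defining $N_{m}(c)$ involve outer indices only. Choose $T>0$ with $\delta T\geq\Vert u\Vert$. Let $f$ agree with $u$ at the outer indices, let $f(y,c)=T$, and let $f$ vanish elsewhere. At the outer indices $u-\varepsilon f$ agrees with $(1-\varepsilon)u$, so it lies in $N_{m}(c)$. By (\ref{N1}) we have $f\geq0$, and thus $f\in O_{m}$.

It remains to check (\ref{N2}) for $f$ at an index $(p,q)$ with $p\nleq y$. If $p\nleq c$, this inequality involves outer indices only and holds for $u$. If $p\leq c$, the sum contains the term $f(y,c)$, and $f(p,q)\leq\Vert u\Vert\leq\delta T$.
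\end{proof}

\begin{lemma}\label{boundedlemma}
$L$ embeds into $\BS(V)$ for some finite-dimensional space $V$.
\end{lemma}

\begin{proof}
Call the elements of $K:=\{(e,m)\in L\times L\mid e\nleq m\}$ \emph{classes}, and let
\[
W:=\bigoplus_{(e,m)\in K}\F^{J_{m}}.
\]
We write $w_{k}$ for the component of $w\in W$ at the class $k$. Let $P(a)$ be the set of all $w\in W$ such that, for every class $k=(e,m)$,
\[
w_{k}\in N_{m}(a),\qquad\hbox{and}\qquad w_{k}\in\overline{O}_{m}\ \hbox{ if }e\nleq a.
\]
These are polyhedral cones, and $P$ preserves meets by Proposition \ref{control} (i). Let $G_{c}$ be the set of vertices of the polytope $\{w\in P(c)\mid\Vert w\Vert\leq1\}$. Every $w\in P(c)$ can be written as
\begin{equation}\label{vertices}
w=\sum_{g\in G_{c}}t_{g}g\quad\hbox{with}\quad t_{g}\geq0\quad\hbox{and}\quad\sum_{g\in G_{c}}t_{g}=\Vert w\Vert.
\end{equation}
We apply Notation \ref{blocks} with the blocks $\beta=(c,g)$, where $c\neq0$, $g\in G_{c}$, $c_{\beta}=c$ and $g_{\beta}=g$. The class of an index $(\beta,m)\in I$ is defined to be $(c_{\beta},m)$. For $w\in P(a)$ let
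\[
A(a,w):=\{k=(e,m)\in K\mid e\leq a\ \hbox{ or }\ w_{k}\in O_{m}\}.
\]
Let $C(a)$ be the set of all $(w,v)\in P(a)\times\F_{+}^{I}$ such that the class of $i$ lies in $A(a,w)$ whenever $v_{i}>0$. This set is semilinear. We verify the hypotheses of Proposition \ref{criterion}.

\begin{enumerate}[(1)]
\item From $O_{m}+\overline{O}_{m}\subseteq O_{m}$ we obtain
\begin{equation}\label{grow}
A(a,w)\subseteq A(a,w+w')\quad\hbox{for }w,w'\in P(a).
\end{equation}
Since $A(a,w)$ is unchanged by positive scaling of $w$, it follows that $C(a)$ is a cone. For $w\in P(a\wedge b)$ we have $A(a\wedge b,w)=A(a,w)\cap A(b,w)$, which gives (H1).

\item We show that
\begin{equation}\label{allowed}
w\in P(a)\hbox{ and }(e,m)\in A(a,w)\quad\Longrightarrow\quad a\nleq m.
\end{equation}
If $e\leq a$, this follows from $e\nleq m$. Otherwise $N_{m}(a)$ meets $O_{m}$, and it follows from Proposition \ref{control} (ii).

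\item We prove (H2). Let $x=(w,v)\in C(a)$. If $c_{\beta}\nleq a$, then $(\beta,a)$ is an index, and by (\ref{allowed}) its class is not in $A(a,w)$. So $v$ vanishes there, and $t_{\beta}=0$ in (\ref{reduction}). Hence reduction adds to $w$ an element of $P(a)$. It does not enlarge the support of $v$, so $x^{\circ}\in C(a)$ by (\ref{grow}).

\item We prove (H3) and (H4). We have $\Vert g_{\beta}\Vert\leq1$ by construction. Let $a,b$ be incomparable, $c=a\vee b$, $x=(w,v)\in C(c)$ and $A=A(c,w)$. For each $k=(e,m)\in A$ we have $c\nleq m$ by (\ref{allowed}), so we can choose $y_{k}\in\{a,b\}$ with $y_{k}\nleq m$. Let $f_{k}$ be the vector given by Proposition \ref{control} (iii) for $u=w_{k}$ and $y=y_{k}$. We regard it as the element of $W$ whose other components vanish. Then
\begin{equation}\label{fuel}
\varepsilon f_{k}\in P(y_{k})\quad\hbox{and}\quad k\in A(y_{k},\varepsilon f_{k})\quad\hbox{for all }\varepsilon>0.
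\end{equation}

Let $f=\sum_{k\in A}f_{k}$. We claim that $w-\varepsilon f\in P(c)$ for all sufficiently small $\varepsilon>0$. Only the components at classes $k=(e,m)\in A$ are changed, and these stay in $N_{m}(c)$ by the choice of $f_{k}$. If $e\nleq c$, then $k\in A$ means that $w_{k}$ lies in the open set $O_{m}$, and so does $w_{k}-\varepsilon f_{k}$ for small $\varepsilon$. This proves the claim.

For such an $\varepsilon$ write $w-\varepsilon f=\sum t_{g}g$ as in (\ref{vertices}), and let
\[
x':=x+\sum_{g\in G_{c}}t_{g}r_{(c,g)}=(\varepsilon f,v').
\]
Then $\pi(x')=\pi(x)$, $v'\geq0$ and
\[
\Vert x'\Vert=\varepsilon\Vert f\Vert+\Vert v\Vert+\Vert w-\varepsilon f\Vert\leq\Vert x\Vert+2\varepsilon\Vert f\Vert.
\]
The vectors $v$ and $v'$ differ only at indices whose class has the form $(c,m)$, and these classes lie in $A$. Hence $v'=\sum_{k\in A}v^{k}$, where $v^{k}$ agrees with $v'$ at the indices of class $k$ and vanishes elsewhere. By (\ref{fuel}) we have $(\varepsilon f_{k},v^{k})\in C(y_{k})$. Therefore
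\[
x_{y}:=\sum_{k\in A,\ y_{k}=y}(\varepsilon f_{k},v^{k})\in C(y)\quad\hbox{for }y\in\{a,b\}.
\]
The vectors $x_{a}$ and $x_{b}$ have sum $x'$ and disjoint supports, so $\Vert x_{a}\Vert+\Vert x_{b}\Vert=\Vert x'\Vert$. Since $f$ does not depend on $\varepsilon$, both (H3) and (H4) follow.

\item We show that the homomorphism $\Phi$ of Proposition \ref{criterion} is injective. As $\Phi(a)\cap W=P(a)$, it suffices to show that $a\nleq b$ implies $P(a)\nsubseteq P(b)$. Proposition \ref{control} (iii) with $m=b$, $y=c=a$ and $u=o$ gives a vector $f\in N_{b}(a)\cap O_{b}$. Placed at the class $(a,b)$ it is an element of $P(a)$. It is not in $P(b)$, since $N_{b}(b)=\{o\}$.
\end{enumerate}
Thus the map $\Psi$ of Proposition \ref{criterion} is an embedding with bounded values. These are linear images of semilinear sets and hence lie in $\BS(V)$.
\end{proof}

\section{Applications}\label{applications}

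\begin{remark}
By \cite{AW}, a non-trivial homomorphism from the convex bodies of $\R^{c}$ to those of $\R^{c+1}$, $c\geq3$, has a hyperplane section that is induced by an affine bijection. For finite lattices, cones and unrestricted codimension, the sections are subject only to the obvious condition.
\end{remark}

\begin{theorem}
Let $L$ be a finite lattice and let $P:L\to\PC(W)$ be a map.
\begin{enumerate}[(i)]
\item $P$ preserves meets iff there are a space $V\supseteq W$ and a homomorphism $\Phi:L\to\PC(V)$ with $P(a)=\Phi(a)\cap W$ for all $a$.
\item $P$ preserves joins iff there are a linear surjection $\rho:V\to W$ and a homomorphism $\Phi:L\to\PC(V)$ with $P(a)=\rho(\Phi(a))$ for all $a$.
\end{enumerate}
\end{theorem}

\begin{proof}
We may suppose $|L|\geq2$. Sections preserve intersections and linear maps preserve sums, so (i) follows from Lemma \ref{conelemma}, and one direction of (ii) is clear. If $P$ preserves joins, then $a\mapsto P(a)^{*}$ preserves the meets of the dual lattice $L^{\mathrm{op}}$. By (i) it is the section by $W^{*}$ of a homomorphism $\Theta:L^{\mathrm{op}}\to\PC(U)$ with $U\supseteq W^{*}$. By Remark \ref{standard} we may take $V=U^{*}$, $\Phi(a)=\Theta(a)^{*}$, and for $\rho$ the restriction map $U^{*}\to W^{**}=W$.
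\end{proof}

\begin{theorem}\label{universal}
A universal first-order sentence in the language $\{\wedge,\vee\}$ that holds in $\PC(\F^{d})$ for all $d$, or in $\BS(\F^{d})$ for all $d$, holds in every lattice.
\end{theorem}

\begin{proof}
Suppose that the sentence fails at some tuple in a lattice $L'$. Let $S$ be the finite set of the values of its subterms at this tuple. Let $L$ consist of $\bigwedge S$ and the joins of the non-empty subsets of $S$. This is a finite lattice. Its joins are those of $L'$, and a meet formed in $L'$ that lies in $L$ is also the meet in $L$. Hence the sentence fails in $L$. By Theorem \ref{main} it fails in some $\PC(\F^{d})$ and in some $\BS(\F^{d})$.
\end{proof}

\begin{remark}
In their search for the logic of closed convex cones, Leemhuis, \"Oz\c{c}ep and Wolter \cite{LOW} refute a list of candidate laws by examples. Theorem \ref{universal} settles the part of this logic that does not involve polarity. It says nothing about laws that do.
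\end{remark}

Finally we use the dimension arguments to show that in Theorem \ref{main} finiteness cannot be weakened to finite length. We need the following result of R\'onyai, Babai and Ganapathy \cite{RBG}. Given $M$ real polynomials $f_{1},\dots,f_{M}$ of degree at most $D$ in $k$ variables, there are at most $\binom{MD+k}{k}\leq(MD+1)^{k}$ distinct sets $\{i\mid f_{i}(z)=0\}$ with $z\in\R^{k}$.

\begin{theorem}
For every $d$ some finite lattice of length at most $4$ does not embed into $\Co(\R^{d})$. Consequently some countable lattice of length at most $4$ embeds into no $\Co(\R^{d})$.
\end{theorem}

\begin{proof}
Take a projective plane of prime order $q$. It has $N=q^{2}+q+1$ points, $N$ lines and $M=N(q+1)$ incident pairs. For a set $R$ of incident pairs we define a poset $L_{R}$. Its elements are $0$, $1$, the points, the lines, three upper covers for each line, and two elements $x,y$ comparable only to $0$ and $1$. A point $p$ lies below a line $\ell$, and below its three covers, iff $(p,\ell)\in R$. Two lines have at most one point below both, so $L_{R}$ is a lattice of length at most $4$. Every line is branching, and $p\vee\ell=1$ if $(p,\ell)\notin R$.

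Suppose that $L_{R}$ embeds into $\Co(\R^{d})$. Take a non-constant homomorphism $\Phi$ of least dimension and regard its values as subsets of $\R^{d}$. By (\ref{leave}), $\Phi(p)$ lies in none of the spaces $\aff\Phi(\ell)$ with $(p,\ell)\notin R$. Being convex, it contains a point $z_{p}$ outside all of them. For each $\ell$ choose an affine function $f_{\ell}$ that vanishes on $\Phi(\ell)$ but at no $z_{p}$ with $(p,\ell)\notin R$. Then
\[
(p,\ell)\in R\quad\Longleftrightarrow\quad f_{\ell}(z_{p})=0.
\]
For the $M$ incident pairs, the expressions $f_{\ell}(z_{p})$ are quadratic polynomials in the $N(2d+1)$ coordinates and coefficients. If all $2^{M}$ lattices $L_{R}$ embed, we obtain
\[
2^{q+1}\leq(2M+1)^{2d+1},
\]
which is false for large $q$. For the second assertion take one such lattice for each $d$, and identify all their least elements and all their greatest elements.
\end{proof}

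\appendix

\section{Sets defined by a single system}\label{appendix}

\begin{remark}
The bounded cells of $\F^{d}$ are closed under intersection, but for $d\geq2$ they do not form a sublattice of $\Co(\F^{d})$. For example, an open triangle together with one of its vertices is not a cell. If they are ordered by inclusion and joins are understood as least upper bounds among bounded cells, the analogue of Theorem \ref{main} (ii) fails.
\end{remark}

\begin{theorem}
The six-element lattice obtained from $M_{3}$ by adding a new least element has no embedding into the bounded cells of any $\F^{d}$.
\end{theorem}

\begin{proof}
An embedding would give bounded cells $Z\neq\emptyset$, $A_{1},A_{2},A_{3}$ and $T\neq Z$ such that, for $i\neq j$, $A_{i}\cap A_{j}=Z$ and $T$ is the least bounded cell containing $A_{i}\cup A_{j}$.

The closure of a non-empty cell $A$ is obtained by making all its inequalities non-strict, because $(x,z]\subseteq A$ whenever $z\in A$ and $x$ solves the relaxed system. Since $Z\neq\emptyset$, this gives $\cl A_{i}\cap\cl A_{j}=\cl Z$. The polytope $\cl A_{i}\vee\cl A_{j}$ is a bounded cell, so it contains $T$ and equals $Q:=\cl T$. Each vertex of $Q$ therefore lies in at least two of the sets $\cl A_{i}$, and hence in $\cl Z$. Thus all five cells have closure $Q$.

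It follows that $A_{i}=\{x\in Q\mid f(x)>0\hbox{ for all }f\in F_{i}\}$, with a finite set $F_{i}$ of affine functions that are non-negative on $Q$. Then
\[
A_{2}\cup A_{3}=\{x\in Q\mid f(x)+f'(x)>0\hbox{ for all }f\in F_{2},\ f'\in F_{3}\}
\]
is a cell and so equals $T$. Hence $A_{1}=A_{1}\cap(A_{2}\cup A_{3})=Z$. By symmetry $A_{2}=A_{3}=Z$, and thus $T=Z$, a contradiction.
\end{proof}

\end{document}
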